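\documentclass[12pt]{amsart}
\usepackage{amssymb}
\calclayout
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Uc}{U^{\C}}
\newcommand{\inv}{^{-1}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\M}{\mathcal M}
\newcommand{\Mp}{\mathcal M_{i\mathfrak p}}
\newcommand{\Ss}{\mathcal S}
\newcommand{\quot}[2]{#1/\!\!/#2}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}

\title[Quotients and slices for real reductive groups]
{A short proof of the quotient and slice theorems for real reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

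\begin{document}

\begin{abstract}
We give a short proof of the theorem of Heinzner and Schwarz on
quotients, slices and the Hilbert-Mumford criterion for real reductive
groups acting on K\"ahler spaces. The space may be singular and
noncompact. The proof rests on one property of the Kempf-Ness function
near a zero of the moment map. It uses no result on quotients or
slices for complex groups.
\end{abstract}
\maketitle

\section{Introduction}

Let $U$ be a compact Lie group whose complexification $\Uc$ acts
holomorphically on a complex space $Z$. Suppose that $Z$ carries a
smooth $U$-invariant K\"ahler structure with an equivariant moment map
$\mu\colon Z\to\lie u^*$. Let $G$ be a closed subgroup of $\Uc$ which
is \emph{compatible}, that is, $G=K\exp\lie p$ with $K=G\cap U$ and
$\lie p=\lie g\cap i\lie u$. Put
\[
\M=\mu\inv(0),\qquad \Mp=\{z\in Z;\ \mu(z)\text{ vanishes on }i\lie p\}.
\]
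For $Y\subset Z$ let $\Ss_G(Y)$ be the set of those $z$ for which
$\overline{Gz}$ meets $Y$. We write $\xi_Z$ for the vector field
induced by $\xi\in\lie u^\C$, and
$\lie p_z=\{\xi\in\lie p;\ \xi_Z(z)=0\}$.

Our aim is a short proof of the following theorem of Heinzner and
Schwarz \cite[Theorem 1.1]{HeSc}. We have included the openness of
$Z'$, which they conjectured and which was proved by Heinzner and
St\"otzel \cite{HeSt}.

\begin{theorem}\label{main}
Put $Z'=\Ss_G(\Mp)$.
\begin{enumerate}
\item
\begin{enumerate}
\item (Corollary~\ref{closed}) The $G$-orbits in $Z'$ which are closed
  in $Z'$ are exactly those which meet $\Mp$.
\item (Theorem~\ref{quotient}, Corollary~\ref{closed}) The set $Z'$ is
  open. The condition
  $\overline{Gy}\cap\overline{Gz}\cap Z'\ne\emptyset$ is an
  equivalence relation on $Z'$, and each class contains exactly one
  orbit which is closed in $Z'$. If $\quot{Z'}G$ is the space of
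  classes, then the natural map $\Mp/K\to\quot{Z'}G$ is a
  homeomorphism.
\item (Corollary~\ref{closed}) For $z\in Z'$, exactly one of the
  orbits in $\overline{Gz}\cap Z'$ has least dimension. It is closed
  in $Z'$.
\end{enumerate}
\item (Lemma~\ref{isotropy}) Every $x\in\Mp$ satisfies
  $Gx\cap\Mp=Kx$ and $G_x=K_x\exp\lie p_x$.
\item (Theorem~\ref{slice}) Every $x\in\Mp$ lies in a $G_x$-stable,
  locally closed real analytic set $S\subset Z$ for which $GS$ is open
  and $G\times^{G_x}S\to GS$, $[g,s]\mapsto gs$, is a real analytic
  isomorphism. One can arrange that $GS$ is a union of fibers of
  $Z'\to\quot{Z'}G$.
\item Suppose that $Z=\Ss_{\Uc}(\M)$.
\begin{enumerate}
\item (Theorem~\ref{restriction}) We have $Z'=Z$.
\item (Corollary~\ref{HM}) For $z\in Z$ and a nonempty closed
  $G$-stable set $Y\subset\overline{Gz}$, some one-parameter subgroup
  $\lambda\colon\R\to G$ with semisimple values satisfies
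  $\lim_{t\to-\infty}\lambda(t)z\in Y$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof in \cite{HeSc} starts from the theory for complex groups:
the analytic Hilbert quotient and the holomorphic slice theorem of
\cite{HeLo}, and the K\"ahler potentials of \cite{HeHu}, which are
proper relative to the quotient. (For (1) and (3) the commutative case
of this theory suffices.) It goes on to construct adapted
neighborhoods, proves a form of Luna's fundamental lemma, and studies
irreducible components to obtain slices at singular points. Its
treatment of closed orbits when $Z=\Ss_{\Uc}(\M)$ also involves
Mostow's decomposition.

We know of no other proof in this generality. Later papers such as
\cite{HeSt,HeScSt,BiWi} quote \cite{HeSc}. For linear actions, where
the subject goes back to \cite{KeNe,RiSl}, B\"ohm and Lafuente
\cite{BoLa} prove the statements about closed orbits and one-parameter
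subgroups directly, by constructing continuous invariant functions for
commutative groups. Kempf-Ness functions are used to characterize
semistability in \cite{GeRoSa} for complex groups on compact
manifolds, in \cite{PaRe} for the product of such a manifold with a
representation, and in \cite{BiZe} for real groups on compact spaces.

We also work with the Kempf-Ness function $\Psi(z,g)$, whose
definition is recalled in Section~\ref{sec:KN}. The new step is the
following statement.

\begin{theorem}\label{intro stability}
(Theorem~\ref{stability}) Let $z_n\to x\in\Mp$ and $\xi_n\in\lie p$.
If $\limsup\Psi(z_n,\exp\xi_n)\le0$, then $(\exp\xi_n)z_n\to x$ and
$\Psi(z_n,\exp\xi_n)\to0$.
\end{theorem}

Thus a point close to $x$ cannot be moved far away without an increase
of $\Psi$. The theorem concerns arbitrarily large group elements, but
convexity lets us stop a curve when it first leaves a small
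neighborhood of $x$, so the proof takes place in a single chart. The
quotient, the openness of $Z'$ and the injectivity of the slice map
then follow in a few lines each, and (4a) follows by projecting onto a
convex set in Euclidean space. None of the ingredients of \cite{HeSc}
listed above is needed. We assume only basic Lie theory, the
elementary local theory of complex spaces and the implicit function
theorem.

Several ideas are borrowed. The function $\Psi$ is Mundet i Riera's
integral of the moment map \cite{Mu}, adapted to real groups in
\cite{BiZe}. The reduction to commutative groups through $G=KAK$ goes
back to Richardson (see \cite{Bi}) and is used in
\cite{HeSc,HeSt,BoLa}. The construction of slices by controlling the
curves $(\exp t\xi)z$ comes from the method of orbit convexity
\cite{He,HeLo,Sj}.

\section{The Kempf-Ness function}\label{sec:KN}

The results of this section are known. We include their proofs, which
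are short.

Complex spaces are reduced and second countable, hence locally compact
and metrizable. A function is smooth, or real analytic, if it extends
to such a function in local embeddings. The K\"ahler structure is
given by smooth strictly plurisubharmonic local potentials with
pluriharmonic differences.

By the \emph{strata} of $Z$ we mean its regular locus, the regular
locus of its singular locus, and so on. They are $\Uc$-stable complex
manifolds, and they cover $Z$. On each stratum the potentials $\rho$
define a $U$-invariant K\"ahler form $\omega=-dd^c\rho$, where
$d^c\rho=d\rho\circ J$, and the moment map satisfies
$d\langle\mu,\kappa\rangle=\omega(\kappa_Z,\cdot)$ for
$\kappa\in\lie u$.

For $\xi=\kappa'+i\kappa$ with $\kappa,\kappa'\in\lie u$ put
$m^\xi=\langle\mu,\kappa\rangle$. Then
$m^{\Ad(u)\xi}(uz)=m^\xi(z)$ for $u\in U$. If $\xi\in i\lie u$, then
$\xi_Z$ is the gradient of $m^\xi$ on each stratum. The set $\Mp$ is
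the common zero set of the $m^\xi$, $\xi\in\lie p$. We write $e^\xi$
for $\exp\xi$ and define a continuous function on $Z\times\Uc$ by
\[
\Psi(z,ue^\xi)=\int_0^1m^\xi(e^{t\xi}z)\,dt,
\qquad u\in U,\ \xi\in i\lie u .
\]

\begin{lemma}\label{KN}
Let $z\in Z$.
\begin{enumerate}
\item For $\xi\in i\lie u$ the function $t\mapsto\Psi(z,e^{t\xi})$ is
  convex with derivative $m^\xi(e^{t\xi}z)$. It is strictly convex
  unless $\xi_Z(z)=0$.
\item $\Psi(z,hg)=\Psi(z,g)+\Psi(gz,h)$ for $g,h\in\Uc$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Psi(z,e^{t\xi})=\int_0^tm^\xi(e^{s\xi}z)\,ds$, and its
second derivative is $|\xi_Z(e^{t\xi}z)|^2$. This gives (1).

For (2) we argue as in \cite[Theorem 4.1]{GeRoSa}. Let $\alpha_z$ be
the $1$-form on $\Uc$ whose value on the right invariant field of
$\xi\in\lie u^\C$ is $g\mapsto m^\xi(gz)$. On the fields of $\xi$ and
$\eta$, the value of $d\alpha_z$ is
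\[
\xi_Zm^\eta-\eta_Zm^\xi+m^{[\xi,\eta]},
\]
taken at $gz$. If $\xi\in\lie u$, this vanishes by equivariance. If
$\xi,\eta\in i\lie u$, it vanishes because
$\xi_Zm^\eta=\langle\xi_Z,\eta_Z\rangle$ is symmetric and
$[\xi,\eta]\in\lie u$. So $\alpha_z$ is closed. Its restriction to the
deformation retract $U$ is zero, hence it has a unique primitive
vanishing on $U$. Integration along $t\mapsto ue^{t\xi}$ shows that
this primitive is $\Psi(z,\cdot)$. Now
$h\mapsto\Psi(z,hg)-\Psi(z,g)$ is a primitive of $\alpha_{gz}$
vanishing on $U$, so it equals $\Psi(gz,\cdot)$.
\end{proof}

\begin{lemma}\label{isotropy}
Let $x\in\Mp$. Then $\Psi(x,e^\xi)\ge0$ for $\xi\in\lie p$, with
equality only if $\xi\in\lie p_x$. Moreover, $Gx\cap\Mp=Kx$ and
$G_x=K_x\exp\lie p_x$.
\end{lemma}

\begin{proof}
The argument is that of \cite[Lemmas 5.4, 5.5]{HeSc}. The function
$\Psi(x,e^{t\xi})$ and its derivative vanish at $t=0$, so
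Lemma~\ref{KN}(1) gives the first claim. If $k\in K$ and
$ke^\xi x\in\Mp$, then $e^\xi x\in\Mp$, and the derivative vanishes at
$t=1$ as well. Hence $\xi\in\lie p_x$ and $ke^\xi x=kx$. Both
equalities follow.
\end{proof}

\begin{lemma}\label{KAK}
Let $\lie a$ be a maximal commutative subspace of $\lie p$ and put
$A=\exp\lie a$. Then $\lie p=\Ad(K)\lie a$, and so $G=KAK$.
\end{lemma}

\begin{proof}
Embed $U$ in a unitary group. The adjoint action of $\lie a$ is
diagonalizable, so some $\xi_0\in\lie a$ has the same centralizer as
$\lie a$. On a given $K$-orbit in $\lie p$ let $\xi$ maximize
$\tr(\xi\xi_0)$. Then
$\tr(\kappa[\xi,\xi_0])=\tr([\kappa,\xi]\xi_0)=0$ for all
$\kappa\in\lie k$. The trace form is definite on $\lie k$, which
contains $[\xi,\xi_0]$. Hence $[\xi,\xi_0]=0$, and $\xi\in\lie a$ by
maximality.
\end{proof}

The groups $A$ and $\Uc$, and $G_x$ for $x\in\Mp$, are closed and
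compatible. Whatever we prove for $G$ therefore applies to them.

\section{Local structure at a zero}\label{sec:local}

In this section $x\in\Mp$ is fixed. Put $H=G_x$ and $L=U_x$, and give
the Zariski tangent space $V=T_xZ$ an $L$-invariant Hermitian inner
product. By Lemma~\ref{isotropy} we have $H\subset L^\C$. On $V$ the
group $K_x$ acts by unitary operators and $\lie p_x\subset i\lie l$
acts by Hermitian operators.

We linearize by H.~Cartan's averaging argument. Take a holomorphic
embedding of a neighborhood of $x$ into $V$ which sends $x$ to $0$ and
whose differential at $x$ is the identity. Its equivariant average $j$
over $L$ has the same differential, so it is again an embedding near
$x$. Choose a connected $L$-stable open neighborhood $W_0$ of $x$,
inside the domain of a K\"ahler potential, which $j$ maps
isomorphically onto a closed analytic subset of an open ball $B$
around $0$. By the identity theorem, for each $z\in W_0$,
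\begin{equation}\label{equiv}
j(hz)=hj(z)\quad\text{for all $h\in L^\C$ close to $1$.}
\end{equation}
Let $\rho\colon W_0\to\R$ be the average of the potential over $L$,
normalized so that $\rho(x)=0$.

\begin{lemma}\label{potential}
Let $z\in W_0$ and $\eta\in\lie p_x$ with $e^\eta j(z)\in B$. Then
$e^\eta z\in W_0$ and
\[
j(e^\eta z)=e^\eta j(z),\qquad \Psi(z,e^\eta)=\rho(e^\eta z)-\rho(z).
\]
\end{lemma}

\begin{proof}
Since $|e^{t\eta}j(z)|^2$ is convex in $t$, the curve $e^{t\eta}j(z)$
stays in $B$ for $0\le t\le1$. The set of $t\in[0,1]$ with
$e^{t\eta}z\in W_0$ and $j(e^{t\eta}z)=e^{t\eta}j(z)$ is open by
\eqref{equiv}, and it is closed because $j(W_0)$ is closed in $B$. So
it is all of $[0,1]$.

It remains to see that $m^\eta=\eta_Z\rho$ on $W_0$. Write
$\eta=i\kappa$ with $\kappa\in\lie l$. On each stratum we have
$\omega=-dd^c\rho$ and $\eta_Z\rho=d^c\rho(\kappa_Z)$. As $d^c\rho$ is
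$L$-invariant, Cartan's formula gives
$d(\eta_Z\rho)=\omega(\kappa_Z,\cdot)=dm^\eta$ there. So the
continuous function $m^\eta-\eta_Z\rho$ takes only countably many
values on the connected set $W_0$. It is therefore constant, and it
vanishes at $x$.
\end{proof}

\begin{lemma}\label{contract}
Let $w_n\to w$ in $W_0$ and suppose that $h_nj(w_n)\to0$ for some
$h_n\in H$. Then there is an $\eta\in\lie p_x$ such that
$e^{t\eta}w\to x$ and $\Psi(w,e^{t\eta})\to-\rho(w)$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{KAK} to $H$. We get $h_n=k_n'e^{\eta_n}k_n$, where
$k_n,k_n'\in K_x$ and the $\eta_n$ lie in a fixed commutative subspace
of $\lie p_x$. We may assume that $k_n\to k$. Then
$v_n=k_nj(w_n)$ tends to $v=kj(w)$, while $e^{\eta_n}v_n\to0$.
Decompose $V$ into orthogonal weight spaces for the commutative
subspace. If $v$ has a nonzero component of weight $\chi$, then
$\chi(\eta_n)\to-\infty$. Fix an $n$ with $\chi(\eta_n)<0$ for all
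such $\chi$ and put $\eta=\Ad(k\inv)\eta_n$. Then $|e^{t\eta}j(w)|$
decreases to $0$, and Lemma~\ref{potential} gives both limits.
\end{proof}

Next we construct a local transversal to the orbit. Let $N$ be the
real orthogonal complement of $\{\xi_Z(x);\ \xi\in\lie g\}$ in $V$. It
is $H$-stable, because the image of $H$ in $\operatorname{GL}(V)$ is
closed under adjoints. Put $\Sigma=j\inv(N)$, a closed real analytic
subset of $W_0$. Choose a linear complement $\lie q$ of $\lie h$ in
$\lie g$ and an open neighborhood $Q$ of $0\in\lie q$ such that
$Q\times H\to G$, $(\beta,h)\mapsto e^\beta h$, is an open embedding.

Identify $W_0$ with its image in $V$. The map
$(\beta,z)\mapsto j(e^{-\beta}z)+N\in V/N$ extends real analytically
to a neighborhood of the origin in $\lie q\times V$. Its derivative in
$\beta$ at the origin is an isomorphism $\lie q\to V/N$. We apply the
implicit function theorem to this extension and restrict the solution
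to $Z$. After shrinking $Q$, we obtain an open neighborhood
$W\subset W_0$ of $x$ such that for each $z\in W$ there is exactly one
$\zeta(z)\in Q$ with
\[
\sigma(z):=e^{-\zeta(z)}z\in\Sigma .
\]
The maps $\zeta$ and $\sigma$ are real analytic, and $\zeta=0$ on
$\Sigma\cap W$. Singularities of $Z$ cause no difficulty here, since
$z$ is only a parameter.

\begin{lemma}\label{path}
Let $g_t$, $0\le t\le1$, be a path in $G$ from $1$ to $g$, and suppose
that $g_tz\in W$ for all $t$. Then $h=e^{-\zeta(gz)}ge^{\zeta(z)}$
lies in $H$, and $j(\sigma(gz))=hj(\sigma(z))$.
\end{lemma}

\begin{proof}
Put $z_t=g_tz$ and $h_t=e^{-\zeta(z_t)}g_te^{\zeta(z)}$, so that
$h_0=1$. Fix $t$. For $s$ close to $t$ we can write
$g_sg_t\inv e^{\zeta(z_t)}=e^\beta h'$ with $\beta\in Q$ and $h'\in H$
close to $1$. Then $e^{-\beta}z_s=h'\sigma(z_t)$, and this point lies
in $\Sigma$ by \eqref{equiv}. Hence $\beta=\zeta(z_s)$, which gives
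$h_s=h'h_t$ and $j(\sigma(z_s))=h'j(\sigma(z_t))$. Thus the coset
$Hh_t$ is locally constant in $t$, so $h_t\in H$. Likewise
$h_t\inv j(\sigma(z_t))$ is locally constant, hence constant.
\end{proof}

\section{Stability of zeros}

We now prove Theorem~\ref{intro stability}.

\begin{theorem}\label{stability}
Let $z_n\to x\in\Mp$ and $\xi_n\in\lie p$. If
$\limsup\Psi(z_n,e^{\xi_n})\le0$, then $e^{\xi_n}z_n\to x$ and
$\Psi(z_n,e^{\xi_n})\to0$.
\end{theorem}

\begin{proof}
The hypothesis passes to subsequences, so it suffices to obtain the
conclusion along some subsequence. Choose $k_n\in K$ with
$\Ad(k_n)\xi_n\in\lie a$ and assume that $k_n\to k$. Replacing $z_n$,
$\xi_n$, $x$ by $k_nz_n$, $\Ad(k_n)\xi_n$, $kx$ does not change the
values of $\Psi$. So we may assume that $G=A$. We use
Section~\ref{sec:local} for this commutative group. Let $D\subset W$
be a compact neighborhood of $x$.

Suppose first that all the curves $e^{t\xi_n}z_n$, $0\le t\le1$, stay
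in $D$. We may assume that $y_n=e^{\xi_n}z_n$ tends to some $y\in D$.
Write $y=e^\beta w$ with $\beta=\zeta(y)$ and $w=\sigma(y)$. By
Lemma~\ref{path}, the element $\eta_n=\xi_n+\zeta(z_n)-\zeta(y_n)$
lies in $\lie a_x$, and
\begin{equation}\label{linear}
j(\sigma(y_n))=e^{\eta_n}j(\sigma(z_n)).
\end{equation}
Go from $z_n$ to $y_n$ by way of $\sigma(z_n)$ and $\sigma(y_n)$.
Lemmas~\ref{KN}(2) and~\ref{potential} give
\[
\Psi(z_n,e^{\xi_n})=\Psi(z_n,e^{-\zeta(z_n)})
+\rho(\sigma(y_n))-\rho(\sigma(z_n))+\Psi(\sigma(y_n),e^{\zeta(y_n)}).
\]
The right side tends to $c=\rho(w)+\Psi(w,e^\beta)$, so $c\le0$. We
must show that $c=0$ and $y=x$.

By \eqref{linear} we have $e^{-\eta_n}j(\sigma(y_n))\to0$.
Lemma~\ref{contract} provides an $\eta\in\lie a_x$ with
$e^{t\eta}w\to x$ and $\Psi(w,e^{t\eta})\to-\rho(w)$ as $t\to+\infty$.
Consider the convex function $f(t)=c+\Psi(y,e^{t\eta})$. Since $\beta$
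and $\eta$ commute,
\[
f(t)=\rho(w)+\Psi(w,e^{\beta+t\eta})
=\rho(w)+\Psi(w,e^{t\eta})+\Psi(e^{t\eta}w,e^\beta),
\]
and this tends to $\Psi(x,e^\beta)$. A convex function with a finite
limit at $+\infty$ is nonincreasing. With Lemma~\ref{isotropy} we get,
for $t\ge0$,
\[
0\ge c=f(0)\ge f(t)\ge\Psi(x,e^\beta)\ge0 .
\]
So equality holds throughout. Thus $c=0$ and $e^\beta x=x$. Moreover,
$f$ is not strictly convex, so $e^{t\eta}y=y$ for all $t$. Hence
$y=\lim_{t\to+\infty} e^\beta e^{t\eta}w=e^\beta x=x$.

Now suppose that infinitely many of the curves leave $D$. For large
$n$ they start in the interior of $D$; let $t_n$ be the first time at
which they meet $\partial D$. By convexity,
$\Psi(z_n,e^{t_n\xi_n})\le t_n\Psi(z_n,e^{\xi_n})$, so the first case
applies to the $t_n\xi_n$. It yields points of $\partial D$ tending to
$x$, which is impossible.
\end{proof}

It is convenient to restate the theorem in terms of the function
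\[
\varphi(z)=\varphi_G(z)=-\inf_{g\in G}\Psi(z,g)\in[0,\infty].
\]
As a supremum of continuous functions, $\varphi$ is lower
semicontinuous. By Lemma~\ref{KN}, its zero set is $\Mp$, and
\begin{equation}\label{phi}
\varphi(gz)=\varphi(z)+\Psi(z,g),\qquad g\in G.
\end{equation}
In particular $\Psi(z,g)\le\varphi(gz)$. If $\varphi(z)$ is finite,
then $\varphi$ is finite on $Gz$ and has infimum $0$ there.

\begin{example}
For a unitary representation with potential $|z|^2$ one has
$\Psi(z,g)=|gz|^2-|z|^2$ and $\varphi(z)=|z|^2-\inf_{g\in G}|gz|^2$.
\end{example}

\begin{corollary}\label{sequences}
Let $z_n\to x\in\Mp$.
\begin{enumerate}
\item We have $\varphi(z_n)\to0$.
\item Let $g_n=k_ne^{\xi_n}$ with $k_n\in K$ and $\xi_n\in\lie p$. If
  $\varphi(g_nz_n)\to0$, then $e^{t\xi_n}z_n\to x$ uniformly for
  $0\le t\le1$. In particular, every neighborhood of $Kx$ contains
  almost all $g_nz_n$.
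\end{enumerate}
\end{corollary}

\begin{proof}
If (1) failed, then along a subsequence we would have
$\Psi(z_n,e^{\xi_n})\le-\varepsilon<0$ for suitable $\xi_n\in\lie p$,
contrary to the theorem. In (2), any $t_n\in[0,1]$ satisfy
$\Psi(z_n,e^{t_n\xi_n})\le t_n\Psi(z_n,g_n)\le\varphi(g_nz_n)$, so the
theorem applies to the $t_n\xi_n$.
\end{proof}

The next corollary is an analogue of \cite[Proposition 5.2]{HeSt},
with $\varphi$ in place of the norm of the moment map.

\begin{corollary}\label{trap}
Let $x\in\Mp$ and let $D$ be a neighborhood of $Kx$. There are a
$G$-stable open neighborhood $\Omega$ of $x$ and a $\delta>0$ such
that $\varphi$ is finite on $\Omega$ and
$\{z\in\Omega;\ \varphi(z)\le\delta\}\subset D$.
\end{corollary}

\begin{proof}
Let $O_n$ be a decreasing basis of open neighborhoods of $x$. By
Corollary~\ref{sequences}(1), $\varphi$ is finite on $GO_n$ for large
$n$. By Corollary~\ref{sequences}(2), the set $GO_n\setminus D$
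contains a point with $\varphi\le1/n$ for only finitely many $n$. Take
$\Omega=GO_n$ and $\delta=1/n$ with $n$ large.
\end{proof}

\section{The quotient}

\begin{theorem}\label{quotient}
The set $Z'=\Ss_G(\Mp)$ is open, and $\varphi$ is finite on it. For
$z\in Z'$ the set $\pi(z)=\overline{Gz}\cap\Mp$ is a single $K$-orbit,
and $\pi\colon Z'\to\Mp/K$ is continuous. We have $\pi(y)=\pi(z)$ if
and only if $\overline{Gy}\cap\overline{Gz}\cap Z'\ne\emptyset$. The
natural map $\Mp/K\to\quot{Z'}G$ is a homeomorphism.
\end{theorem}

\begin{proof}
Let $x,y\in\overline{Gz}\cap\Mp$. Choose $z_n\in Gz$ and $g_n\in G$
with $z_n\to x$ and $g_nz_n\to y$. Corollary~\ref{sequences}(1) at $y$
gives $\varphi(g_nz_n)\to0$, and then Corollary~\ref{sequences}(2) at
$x$ gives $y\in Kx$. So $\pi$ is well defined.

Let $x\in\Mp$, let $D$ be a compact $K$-stable neighborhood of $x$,
and take $\Omega$ from Corollary~\ref{trap}. Being open and
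$G$-stable, $\Omega$ contains the fiber $\pi\inv(Kx)$. For
$z\in\Omega$ choose $z_n\in Gz$ with $\varphi(z_n)\to0$. Almost all
$z_n$ lie in $D$, so they have a limit point there. It belongs to
$\Mp$ by lower semicontinuity. Hence $\Omega\subset Z'$ and
$\pi(\Omega)\subset(D\cap\Mp)/K$. This shows that $Z'$ is open, that
$\varphi$ is finite on $Z'$ and that $\pi$ is continuous.

If $w\in\overline{Gy}\cap\overline{Gz}\cap Z'$, then
$\pi(y)=\pi(w)=\pi(z)$, and the converse is clear. So $\pi$ induces a
continuous bijection $\quot{Z'}G\to\Mp/K$. Its inverse is the
continuous map induced by the inclusion of $\Mp$.
\end{proof}

\begin{remark}
Although we shall not need them, we also obtain the adapted
neighborhoods which \cite[\S\S12, 13]{HeSc} constructs when $U$ is
commutative or $Z=\Ss_{\Uc}(\M)$. Let $z\in Z'$ and $\varepsilon>0$.
By Corollary~\ref{sequences}(1) there is a $g\in G$ such that
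$\varphi<\varepsilon$ near $gz$. Then \eqref{phi} gives
$\limsup_{y\to z}\varphi(y)\le\varepsilon-\Psi(z,g)
\le\varepsilon+\varphi(z)$. So $\varphi$ is continuous on $Z'$, and
the sets $\{z\in\Omega\cap Z';\ \varphi(z)<\delta\}$ from
Corollary~\ref{trap} form a basis of $K$-stable open neighborhoods of
$Kx$. Along a curve $e^{t\xi}z$, $\xi\in\lie p$, the function
$\varphi$ is convex with derivative $m^\xi$. Hence $m^\xi<0$ where the
curve enters such a set and $m^\xi>0$ where it leaves. This is the
condition of being adapted, now with neither hypothesis.
\end{remark}

\section{Slices and closed orbits}

Let $x\in\Mp$. We return to the notation of Section~\ref{sec:local},
now for the group $G$ itself.

\begin{proposition}\label{return}
There is an open neighborhood $S_0$ of $x$ in $\Sigma\cap W$ with the
following property. If $g\in G$ and both $s$ and $gs$ lie in $S_0$,
then $g\in H$ and $j(gs)=gj(s)$.
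\end{proposition}

\begin{proof}
Otherwise there are points $s_n$ and $g_ns_n$ of $\Sigma$, both
tending to $x$, for which the conclusion fails. Write
$g_n=k_ne^{\xi_n}$ and assume that $k_n\to k$. By the two parts of
Corollary~\ref{sequences}, $e^{t\xi_n}s_n\to x$ uniformly for
$0\le t\le1$. In particular $kx=x$. Since $j$ is $K_x$-equivariant and
$\Sigma$ is $K_x$-stable, we may replace $g_n$ by $k\inv g_n$ and
assume that $k_n\to1$.

Join $1$ to $g_n$ by the path $e^{t\xi_n}$ followed by the path
$e^{t\log k_n}e^{\xi_n}$. For large $n$ these paths keep $s_n$ inside
$W$. As $\zeta$ vanishes at $s_n$ and at $g_ns_n$, Lemma~\ref{path}
gives $g_n\in H$ and $j(g_ns_n)=g_nj(s_n)$, a contradiction.
\end{proof}

Recall that $G\times^HS$ is the quotient of $G\times S$ by the action
$h(g,s)=(gh\inv,hs)$. It is a real analytic fiber bundle over $G/H$.

\begin{theorem}\label{slice}
The set $S=HS_0$ is locally closed and real analytic, $GS$ is open,
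and $G\times^HS\to GS$ is a real analytic isomorphism. After replacing
$S$ by an $H$-stable open neighborhood of $x$ in $S$, the set $GS$ is
a union of fibers of $\pi$.
\end{theorem}

\begin{proof}
The open set $W'=\sigma\inv(S_0)$ satisfies
$S_0\subset W'\subset GS_0$, so $GS=GW'$ is open. By
Proposition~\ref{return}, $gS$ meets $S$ only if $g\in H$. This means
that $G\times^HS\to GS$ is bijective.

If $z\in S\cap W'$, then $z=e^{\zeta(z)}\sigma(z)$ with
$\sigma(z)\in S$. Hence $e^{\zeta(z)}\in H$ and $\zeta(z)=0$. It
follows that $S\cap W'=S_0=\Sigma\cap W'$. Translating by $H$, we see
that $S$ is a closed real analytic subset of the open set $HW'$. The
inverse of our bijection is given on $W'$ by
$z\mapsto[e^{\zeta(z)},\sigma(z)]$. So it is real analytic on $W'$,
and on $GS$ by equivariance.

Finally, $\Omega=\pi\inv((GS\cap\Mp)/K)$ is open and contains $x$. It
lies in $GS$, since an orbit whose closure meets $GS$ is contained in
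$GS$. Thus $G(S\cap\Omega)=\Omega$, and we may replace $S$ by
$S\cap\Omega$.
\end{proof}

\begin{corollary}\label{ray}
Suppose that $x\in\overline{Gz}$. Then there are $s\in Gz$ and
$\eta\in\lie p_x$ with $e^{t\eta}s\to x$ as $t\to+\infty$. If
$Gz\ne Gx$, then $\dim Gz>\dim Gx$.
\end{corollary}

\begin{proof}
Applying $\sigma$ to points of $Gz$ which tend to $x$, we find
$s_n\in Gz\cap S_0$ with $s_n\to x$. Put $s=s_1$. By
Proposition~\ref{return} there are $h_n\in H$ with
$h_nj(s)=j(s_n)\to0$, and Lemma~\ref{contract} provides $\eta$. The
proposition also gives $G_s\subset H$. If $s\ne x$, then $\eta$ lies
in $\lie h$ but not in $\lie g_s$, so $\dim G_s<\dim H$.
\end{proof}

\begin{corollary}\label{closed}
An orbit in $Z'$ is closed in $Z'$ if and only if it meets $\Mp$. Each
fiber of $\pi$ contains exactly one such orbit. If $z\in Z'$ and
$x\in\pi(z)$, then $Gx$ is the only orbit of least dimension in
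$\overline{Gz}\cap Z'$.
\end{corollary}

\begin{proof}
An orbit which is closed in $Z'$ meets $\Mp$, since $\Mp\subset Z'$.
Conversely, let $x\in\Mp$ and let $S$ be a slice at $x$. Then
$\overline{Gx}\cap Z'\subset\pi\inv(Kx)\subset GS$, and
$Gx\simeq G\times^H\{x\}$ is closed in $GS$. So $Gx$ is closed in
$Z'$. The second claim holds because a fiber of $\pi$ meets $\Mp$ in
one $K$-orbit. For the third, every $y\in\overline{Gz}\cap Z'$ has
$\pi(y)=\pi(z)$. Hence $x\in\overline{Gy}$, and Corollary~\ref{ray}
applies to $y$.
\end{proof}

\begin{remark}
If $G=\Uc$, then $N$ is a complex subspace, and we may take $\lie q$
to be complex. Then $\zeta$ and $\sigma$ are holomorphic, and we
recover the holomorphic slice theorem of \cite{HeLo,Sj}.
\end{remark}

\section{Semistability and the Hilbert-Mumford criterion}

To prove (4) we need a compactness statement in which $\Psi$ is only
bounded above. It comes from a standard estimate for the distance to a
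sublevel set of a convex function. For $G=\Uc$ it takes the place of
the exhaustion theorem of \cite{HeHu}.

\begin{proposition}\label{proper}
Let $z\in Z'$ and $c\in\R$. Every sequence $w_n\in Gz$ with
$\varphi(w_n)\le c$ has a subsequence which converges in $Z$.
\end{proposition}

\begin{proof}
Choose $z_n\in Gz$ with $z_n\to x\in\Mp$ and write
$w_n=k_ne^{\xi_n}z_n$. By \eqref{phi} it suffices to prove the
following claim: if $z_n\to x\in\Mp$, $\xi_n\in\lie p$ and
$\Psi(z_n,e^{\xi_n})\le c$, then $e^{\xi_n}z_n$ has a convergent
subsequence.

As in the proof of Theorem~\ref{stability}, the claim reduces to the
case $G=A$, and from now on $\varphi=\varphi_A$. Give $\lie a$ an
inner product and define $m\colon Z\to\lie a$ by
$\langle m,\xi\rangle=m^\xi$. Take $\Omega$ and $\delta$ from
Corollary~\ref{trap} for a compact neighborhood $D$ of $x$. For large
$n$ we have $z_n\in\Omega$ and $\varphi(z_n)\le\delta$. The function
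\[
f_n(\xi)=\varphi(e^\xi z_n)=\varphi(z_n)+\Psi(z_n,e^\xi)
\]
is smooth and convex on $\lie a$ with gradient $m(e^\xi z_n)$. It
satisfies $f_n(0)\le\delta$ and $f_n(\xi_n)\le\delta+c$.

Let $\eta_n$ be the point of $\{f_n\le\delta\}$ nearest to $\xi_n$.
Then $y_n=e^{\eta_n}z_n$ lies in $D$, and we may assume that
$y_n\to y$. Since $e^{\xi_n}z_n=e^{\xi_n-\eta_n}y_n$, it is enough to
bound $\xi_n-\eta_n$ along a subsequence. So we may assume that
$\xi_n\ne\eta_n$ for all $n$. Then $\varphi(y_n)=\delta$, and
Corollary~\ref{sequences}(1) shows that $m(y)\ne0$. Thus
$|m(y_n)|\ge\varepsilon>0$ for large $n$. The vector $m(y_n)$ is an
outer normal to $\{f_n\le\delta\}$ at $\eta_n$, so $\xi_n-\eta_n$ is a
positive multiple of it. By convexity,
\[
c\ge f_n(\xi_n)-f_n(\eta_n)\ge\langle m(y_n),\xi_n-\eta_n\rangle
\ge\varepsilon|\xi_n-\eta_n|.\qedhere
\]
\end{proof}

\begin{theorem}\label{restriction}
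We have $\Ss_{\Uc}(\M)\subset\Ss_G(\Mp)$.
\end{theorem}

\begin{proof}
Let $z\in\Ss_{\Uc}(\M)$ and put $\hat\varphi=\varphi_{\Uc}$. By
Theorem~\ref{quotient} for $\Uc$, the nonnegative function
$\hat\varphi$ is finite on $Gz$. Choose $w_n\in Gz$ with
$\hat\varphi(w_n)\to\inf_{Gz}\hat\varphi$. By
Proposition~\ref{proper} for $\Uc$ we may assume that $w_n\to w$. For
every $g\in G$,
\[
\Psi(w,g)=\lim\Psi(w_n,g)
=\lim\bigl(\hat\varphi(gw_n)-\hat\varphi(w_n)\bigr)\ge0 .
\]
So $\varphi_G(w)=0$, and $w\in\overline{Gz}\cap\Mp$.
\end{proof}

\begin{corollary}\label{HM}
Suppose that $Z=\Ss_{\Uc}(\M)$. Let $z\in Z$ and let
$Y\subset\overline{Gz}$ be nonempty, closed and $G$-stable. Then some
one-parameter subgroup $\lambda\colon\R\to G$ with semisimple values
satisfies $\lim_{t\to-\infty}\lambda(t)z\in Y$.
\end{corollary}

\begin{proof}
By Theorem~\ref{restriction} the set $Y$ contains a point $x\in\Mp$.
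Corollary~\ref{ray} gives $g\in G$ and $\eta\in\lie p_x$ with
$e^{t\eta}gz\to x$ as $t\to+\infty$. Put
$\lambda(t)=g\inv e^{-t\eta}g$. Then $\lambda(t)z\to g\inv x\in Y$ as
$t\to-\infty$. Each $\lambda(t)$ is conjugate to an element of
$\exp i\lie u$ and is therefore semisimple.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
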